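\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmintro}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Qp}{\Q_p}
\newcommand{\Zp}{\Z_p}
\renewcommand{\O}{\mathcal O}
\newcommand{\OE}{\O_{\mathcal E}}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathbf D}
\newcommand{\N}{\mathbf N}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\Db}{\ov{\D}}
\newcommand{\Pb}{\ov{\Pi}}
\newcommand{\rb}{\ov{\rho}}
\newcommand{\rloc}{\rb_f|_{G_{\Qp}}}
\newcommand{\mum}{\mu_{\min}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pol}[1]{\langle #1\rangle}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ord}{ord}
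\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\ind}{ind}

\title{A dichotomy for Mazur--Tate elements in arbitrary weight and slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pollack and Weston computed the Iwasawa invariants of the Mazur--Tate elements of non-ordinary eigenforms of Serre weight 2 when the weight or the slope is small, and they observed a second pattern outside that range. For $p\ge5$ we remove all restrictions on the weight and slope, and prove that no third pattern occurs. We prove a similar dichotomy in higher Serre weight. For every odd $p$ and every residual representation, we show that the level of the relevant mod $p$ modular symbol is bounded independently of the weight and slope.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime not dividing $N$, and let $f\in S_k(\Gamma_0(N))$ be an eigenform of weight $k>2$ that is non-ordinary at $p$. The $p$-adic $L$-functions of $f$ are unbounded, so one studies instead the $\mu$- and $\lambda$-invariants of its Mazur--Tate elements $\theta_n(f)$. These are built from the numbers $\varphi_f^\pm(D)(0,1)$, where $\varphi_f^\pm$ is the modular symbol of $f$, with values in homogeneous polynomials of degree $k-2$, and $D$ is a degree zero divisor on $\mathbb P^1(\Q)$. Let $\mum^\pm(f)$ be the least valuation of these numbers. Dividing them by an element of that valuation and reducing, we get a non-zero function
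$$
\Phi_f^\pm:\operatorname{Div}^0(\mathbb P^1(\Q))\longrightarrow\ov\F_p .
$$
It is a weight 2 modular symbol of level $Np^m$ for any $m>\mum^\pm(f)$.

For a weight 2 eigenform $g$ with irreducible residual representation, the situation is understood. If $g$ is ordinary and $\mu(g)=0$, then $\lambda(\theta_n(g))=\lambda(g)$ for $n\gg0$. If $g$ is non-ordinary and $\mu^\pm(g)=0$, then Kurihara \cite{Ku} and Perrin-Riou \cite{PR} showed that $\lambda(\theta_n(g))=q_n+\lambda^{\ve_n}(g)$ for $n\gg0$. Here $q_n=\lfloor p^n/(p+1)\rfloor$, and $\ve_n$ is the sign of $(-1)^n$.

Suppose that $\rb_f$ is irreducible of Serre weight 2 and indecomposable at $p$. Pollack and Weston \cite[Theorems 1 and 2]{PW} proved that
$$
\lambda(\theta_n(f))=p^n-p^{n-1}+\lambda(\theta_{n-1}(g))\qquad(n\gg0)
$$
for a congruent form $g$ of weight 2, provided that the $\mu$-invariants of $g$ vanish and that $k<p^2+1$ or $\ord_p(a_p)<p-1$. Beyond these bounds they found forms whose $\lambda$-invariants equal $p^n-p^{n-2}+\lambda(\theta_{n-2}(g))$ instead \cite[Remark 6.3 and section 7]{PW}. They explained this by the oldforms of $g$ in level $Np^m$. That explanation leaves room for a new pattern for every $m$.

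\subsection{Theorem for Serre weight 2}
Our main result says that these further patterns never occur (see Theorem \ref{thm:two} and Corollary \ref{cor:two}).

\begin{thmintro}\label{thm:A}
Let $p\ge5$, and let $f$ be as above, of any weight and slope and with any coefficient field. Assume that $\rb_f$ is irreducible of Serre weight 2 and that $\rloc$ is not decomposable. Then $\Phi_f^\pm$ has level $Np^2$.

Moreover, there are an eigenform $g\in S_2(\Gamma_0(N))$ congruent to $f$ away from $p$ and an integer $r\in\{1,2\}$, with $r$ depending only on $(k,a_p)$, for which the following holds. If $\mu(g)=0$ (resp.\ $\mu^\pm(g)=0$), then for $n\gg0$ we have $\mu(\theta_n(f))=\mum^+(f)$ and
$$
\lambda(\theta_n(f))=p^n-p^{n-r}+
\begin{cases}
\lambda(g)&\text{if $\rloc$ is reducible,}\\
q_{n-r}+\lambda^{\ve_{n-r}}(g)&\text{if $\rloc$ is irreducible.}
\end{cases}
$$
\end{thmintro}

The level $Np^2$ is optimal: both values of $r$ occur for every $p\ge5$ (section \ref{sec:example}).

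\subsection{Theorems for other residual representations}
Gajek-Leonard \cite{GL} treated forms with $a_p=0$, and Gajek-Leonard and Lei \cite{GLL1,GLL2} treated weights at most $p+1$. In \cite[Theorems B and C]{GLL1} they extended the theorems of Pollack and Weston to higher Serre weights, again under a bound on the weight or slope of $f$. In most Serre weights we remove these bounds too (see Theorem \ref{thm:higher}).

\begin{thmintro}\label{thm:B}
Suppose that $f$ is congruent to a non-ordinary eigenform $g\in S_{k_0}(\Gamma_0(N))$ with $6\le k_0\le p-1$. If $g$ is a newform whose signed $\mu$-invariants vanish, then either $\lambda(\theta_n(f))=\lambda(\theta_n(g))$ for all $n\gg0$, or $\lambda(\theta_n(f))=p^n-p^{n-1}+\lambda(\theta_{n-1}(g))$ for all $n\gg0$.
\end{thmintro}

Our last theorem makes no assumption on $\rb_f$ and allows $p=3$.

\begin{thmintro}\label{thm:C}
For every odd $p$ and every $f$ as above, $\Phi_f^\pm$ is invariant under $\Gamma_0(Np^{17})\cap\Gamma_1(p)$.
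\end{thmintro}

Thus, for fixed $p$ and $N$, the symbols $\Phi_f^\pm$ of all weights and slopes lie in one finite-dimensional space. We have not tried to optimize the exponent 17.

Three things are left open. We do not prove the dichotomy for $p=3$, and we give no closed formula for $r$ in general. We also do not prove the conjectured vanishing of the $\mu$-invariants of $g$. As in \cite{PW}, that vanishing is needed only to read off $\lambda$-invariants; our congruences are unconditional.

\subsection{Sketch of proof of Theorem \ref{thm:A}}
Following an idea of Breuil and Emerton (see \cite{Em}), we regard $\varphi_f^\pm$ as a family of functionals on the Banach representation $\Pi$ of $\GL_2(\Qp)$ attached to $f$. The symbol $\Phi_f^\pm$ then corresponds to the reduction of a highest weight vector. In Colmez's model of $\Pi$, a small modification of this vector is a Hodge--Tate period, and it lies in a plane constructed from the Wach module.

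To find the reduction of this plane, we lift two elements of the mod $p$ $(\phi,\Gamma)$-module to characteristic zero with controlled poles. The bounds supplied by the Wach module grow linearly with $k$. The new ingredient is Proposition \ref{prop:key}, which gives a bound independent of $k$, of $a_p$, and of the coefficient field. It rests on the fact that a norm on a plane is essentially a disc in the projective line. For a crystalline representation this disc is Galois invariant, and an estimate in the style of Tate \cite{Ta} puts it near a point defined over the base.

\subsection{Outline}
Section 2 proves the local estimate, and section 3 applies it to modular symbols. Sections 4, 5 and 6 prove Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C}. Section 7 computes $r$ when $a_p=0$.

\medskip\noindent{\bf Notation:}
Our conventions on modular symbols, cohomological periods and the elements $\theta_{n,i}$ are those of \cite[section 2]{PW}. We let $E/\Qp$ be a sufficiently large finite extension, with integers $\O$, uniformizer $\varpi$, residue field $\F$ and ramification index $e$. A bar denotes reduction modulo $\varpi$. The cyclotomic character has Hodge--Tate weight 1 and reduction $\omega$, and $\rho_f$ has weights $0$ and $k-1$. Frobenius is written $\phi$.

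\section{Lattices in crystalline representations}

\subsection{Wach modules}
Let $C$ be the completion of $\ov\Q_p$, let $C^\flat$ be its tilt, and put $A=W(C^\flat)$. Let $A^+$ and $A^{++}$ be the Witt vectors of the valuation ring of $C^\flat$ and of its maximal ideal. Tensor products with these are over $\Zp$. Put $X=[\epsilon]-1$, where $\epsilon$ is a compatible system of primitive $p$-power roots of unity, and put $X_n=\phi^{-n}(X)$. Normalize the valuation $\val$ of $C^\flat$ by $\val(\epsilon-1)=1$. Let $\Gamma=G_{\Qp}/H=\{\gamma_a:a\in\Zp^\times\}$ be the cyclotomic Galois group, and let $\Delta$ be its torsion subgroup.

The series $q=\sum_{a^p=a}(1+X)^a$ is $\Delta$-invariant and is a unit multiple of $\phi(X)/X$. The difference $q-p$ is divisible by $X^{p-1}$. Composing Fontaine's map with $\phi^{-1}$ gives a surjection $\iota:A^+\to\O_C$ with kernel $qA^+$. It satisfies $\iota(X)=\zeta_p-1$ and $\ord_p\iota([x])=\val(x)/(p-1)$.

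Let $V$ be a two-dimensional crystalline $E$-representation of $G_{\Qp}$ with Hodge--Tate weights $1$ and $2-k$, where $k\ge2$. Let $T\subset V$ be a stable lattice. We write $\D(T)\subset T\otimes A$ for its $(\phi,\Gamma)$-module over $\OE$, the $p$-adic completion of $\O[[X]][1/X]$. By \cite[sections II and III]{Be1}, applied to $T(-1)$, the module $\D(T)$ is spanned by a free $\O[[X]]$-module $\N$ of rank two with the following properties. Here $\phi^*\N$ is the $\O[[X]]$-span of $\phi(\N)$.
\begin{itemize}
\item[(W1)] $\Gamma$ preserves $\N$ and acts trivially on $\N/X\N$.
\item[(W2)] $X^{k-2}T\otimes A^+\subset A^+\N\subset X^{-1}T\otimes A^+$.
\item[(W3)] $q^{k-2}\N\subset\phi^*\N\subset q^{-1}\N$ and $\phi(\N)\not\subset\N$. The determinant of $\phi$ is a unit multiple of $q^{k-3}$.
\item[(W4)] Over the field of meromorphic functions on the open unit disc, $\N$ has a basis fixed by $\Gamma$, namely a basis of $D_{\rm cris}(V)$.
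\end{itemize}
Put $\Db=\D(T)/\varpi\subset\ov T\otimes C^\flat$. For $w\in\Db$, let $\val(w)$ be the least valuation of its coordinates in an $\F_p$-basis of $\ov T$. Put $\Db^+=\{w:\val(w)\ge0\}$.

\subsection{A Gauss valuation}
Fix an irrational number $s$ with $8p/(8p+1)<s<1$. Let $b_1,b_2,\dots\in T$ lift an $\F_p$-basis of $\ov T$. Each $y\in T\otimes A$ is uniquely a sum of terms $p^n\varpi^ib_j\otimes[y_{nij}]$ with $n\ge0$ and $0\le i<e$. We call $n+i/e$ the \emph{order} of such a term, and set
$$
\nu(y)=\inf_{n,i,j}\bigl(n+i/e+s\val(y_{nij})\bigr).
$$
We use $\nu$ on the elements for which these numbers tend to infinity; they include $T\otimes A^+[1/X]$. There it is the tensor product of the valuation defined by $T$ with a Gauss valuation on overconvergent Witt vectors \cite{CC}. In particular, it is Galois invariant. Since $s>1/(p-1)$, the map $\iota$ may be applied to these elements term by term. Note that $\nu(y)\le s\val(\ov y)$.

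Define $\nu(\sum a_iX_n^i)=\min(\ord_p(a_i)+is/p^n)$ on $\O[[X_n]]$, and let $\K_n$ be the completed fraction field. The minimum is attained only once, because $s$ is irrational. Hence the $X_n^i$ with $0\le i<p^{n-m}$ form an orthogonal basis of $\K_n$ over $\K_m$. As $X_n$ is congruent to a Teichm\"uller lift modulo $pA^+$, it also follows that $\nu(ay)=\nu(a)+\nu(y)$ for $a\in\O[[X_n]]$. So $\nu$ extends by continuity to $\K_n\otimes_{\O[[X]]}\N$, where $\Gamma$ acts isometrically.

\begin{lemma}\label{lem:tate}
Let $\gamma=\gamma_{1+p}$ and $\kappa=(2-1/p)s$. For each $z\in\K_n$ there is $z_0\in\K_0$ with $\nu(z-z_0)\ge\nu(\gamma z-z)-\kappa$.
\end{lemma}

\begin{proof}
Assume $n\ge1$ and put $B=\nu(\gamma z-z)$. For $m\in\{0,1\}$ put $s_m=s/p^m$, and expand
$$
z=\sum_{0\le i<p^{n-m}}a_i(1+X_n)^i,\qquad a_i\in\K_m .
$$
Set $\nu_m(z)=\min\nu(a_i)$. Comparison with the basis $X_n^i$ gives $\nu-s_m\le\nu_m\le\nu$.

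The operator $\gamma$ is an isometry for $\nu_m$. For $l\ge1$ it preserves the span of the basis vectors $(1+X_{m+l})^{i}$ with $p\nmid i$. The element $\gamma'=\gamma^{p^{l-1}}$ multiplies each of these vectors by $(1+X_m)^c$ for some $c\in\Zp^\times$. Since $\gamma(X_m)/X_m-1\in(p,X_m^{p-1})$, we have $\nu(\gamma'a-a)>\nu(a)+s_m$ for $a\in\K_m^\times$. Therefore $\gamma'-1$ raises $\nu_m$ by exactly $s_m$ on this span. Its divisor $\gamma-1$ raises $\nu_m$ by at most $s_m$. We conclude that
\begin{equation}\label{eq:tate}
\nu(a_i)\ge B-2s_m\qquad(i\ne0).
\end{equation}

Let $z_1$ be the coefficient $a_0$ for $m=1$. Then $\nu(z-z_1)\ge B-2s/p\ge B-\kappa$. Write $z_1=\sum_{i<p}a_i'(1+X_1)^i$. The $a_i'$ are among the coefficients of $z$ for $m=0$. By \eqref{eq:tate}, the element $z_0=\sum a_i'$ satisfies $\nu(z_1-z_0)\ge B-2s+s/p=B-\kappa$.
\end{proof}

\subsection{A key estimate}
Put $\N_n=\O[[X_n]][1/X]\otimes_{\O[[X]]}\N$. By (W3), this equals $\phi^{-n}(\N)[1/X]$.

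\begin{prop}\label{prop:key}
Write $y\in\N_n$ as $\sum_{0\le i<p^n}X_n^iy_i$ with $y_i\in\N_0$. Then $\nu(X_n^iy_i)\ge\nu(y)-\kappa$ for all $i$.
\end{prop}

\begin{proof}
By (W4), there is a basis $x_1,x_2$ of $\K_0\otimes\N$ fixed by $\Gamma$. Define $\nu$ for $\bigwedge^2_\O T$ as for $T$. For $z\in\K_n$ we have $\nu(x_1)+\nu(x_2-zx_1)\le\nu(x_1\wedge x_2)<\infty$. So
$$
d=\sup_{z\in\K_n}\nu(x_2-zx_1)
$$
is finite. Given $\delta>0$, choose $z$ with $\nu(x_2-zx_1)\ge d-\delta$. Applying $\gamma-1$ gives $\nu((\gamma z-z)x_1)\ge d-\delta$. By Lemma \ref{lem:tate}, there is $z_0\in\K_0$ such that $x_2'=x_2-z_0x_1$ satisfies $\nu(x_2')\ge d-\delta-\kappa$.

Write $y=ax_1+bx_2'$ with $a,b\in\K_n$. The definition of $d$ gives $\nu(y)\le\nu(b)+d$. Hence $\nu(bx_2')\ge\nu(y)-\delta-\kappa$, and the same bound follows for $ax_1$. Now expand $a$ and $b$ in the orthogonal basis $X_n^i$. As $x_1$ and $x_2'$ are defined over $\K_0$, we get $\nu(X_n^iy_i)\ge\nu(y)-\delta-\kappa$. Let $\delta$ tend to $0$.
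\end{proof}

\begin{cor}\label{cor:lift}
Let $w\in\Db$.
\begin{enumerate}
\item There is a lift $y\in\N_0$ of $w$ with $\nu(y)\ge s\bigl(\val(w)-2+\frac1{2p}\bigr)$. If $w$ is $\Delta$-invariant, then $y$ may be chosen $\Delta$-invariant.
\item If $\val(w)\ge-p^m-1$, then $w=\sum_{0\le i<p^m}X^i\phi^m(w_i)$ with $w_i\in X^{-4}\Db^+$.
\end{enumerate}
\end{cor}

\begin{proof}
Assume $w\neq0$. For any $m\ge0$ we can write $\phi^{-m}(w)=\sum_{i<p^m}X_m^iw_i$ with $w_i\in\Db$. By (W2), $\phi^n(w)$ has a lift $z\in X^c\N$ with $c\ge p^n\val(w)-k$. For large $n$, the lift $\phi^{-n-m}(z)\in\N_{n+m}$ of $\phi^{-m}(w)$ therefore has $\nu\ge s(p^{-m}\val(w)-\frac1{2p})$. Its component $y_{ip^n}$ lifts $w_i$, and Proposition \ref{prop:key} gives
$$
s\val(w_i)\ge\nu(y_{ip^n})\ge s\bigl(p^{-m}(\val(w)-i)-2+\tfrac1{2p}\bigr).
$$
This proves (2). For (1), take $m=0$ and, if $w$ is invariant, average over $\Delta$.
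\end{proof}

\section{Modular symbols and $\GL_2(\Qp)$}

Let $f$ be as in the introduction. Since $k$ is even, $k\ge4$. Put $V=\rho_f|_{G_{\Qp}}(2-k)$. Fix a sign, and let $\varphi$ be the multiple of $\varphi_f^\pm$ for which $D\mapsto\varphi(D)(0,1)$ reduces to $\Phi_f^\pm$.

\subsection{The Banach representation}
Put $G=\GL_2(\Qp)$, $K=\GL_2(\Zp)$, and
$$
n(x)=\mat1x01,\qquad n^-(x)=\mat10x1,\qquad t=\mat p001,\qquad U=\sum_{i=0}^{p-1}n(i)t .
$$
The dual of the space of values of $\varphi$ is the left $K$-module $\Sym^{k-2}E^2$. Let the scalar $p$ act trivially on it. Let $\Pi$ be the completion of $\ind_{Kp^\Z}^G(\Sym^{k-2}E^2)/(T_p-a_p)$ with respect to the image of $\ind_{Kp^\Z}^G(\Sym^{k-2}\O^2)$, where $\ind$ is compact induction.

Let $v\in\Pi$ be the class of $[1,P\mapsto P(0,1)]$. The matrix $\mat ab0d\in K$ multiplies $v$ by $a^{k-2}$, and
\begin{equation}\label{eq:hecke}
a_pv=Uv+p^{k-2}t^{-1}v .
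\end{equation}

We use the following part of the $p$-adic Langlands correspondence. The representation $\Pi$ is the one attached to $\rho_f|_{G_{\Qp}}$ by \cite[Th\'eor\`emes 4.3.1 and 5.1.1]{BB}, or by \cite{Pa2,CDP} if $a_p^2=4p^{k-1}$. The model below is \cite[Corollaire II.2.9]{Co}, twisted by the central character.

\begin{thm}[Berger--Breuil, Colmez, Pa\v sk\=unas]\label{thm:LL}
The representation $\Pi$ is admissible and topologically irreducible. There is an isomorphism of Banach spaces
$$
\Pi\cong(V\otimes A)^H/(V\otimes A^+)^H
$$
under which $n(x)$, $t$ and $\mat100{a^{-1}}$, for $a\in\Zp^\times$, act by $[\epsilon^x]$, $\phi$ and $\gamma_a$.
\end{thm}

We write $j:\D(V)\to\Pi$ for the resulting map. By (W2), it kills $X\N$.

Let $\Sigma\subset\GL_2(\Z[1/p])$ be the group of matrices with determinant in $p^\Z$ and lower left entry divisible by $N$. Then $G=\Sigma K$ and $\Sigma\cap K=\Gamma_0(N)$. The symbol $\varphi$ is bounded and satisfies $\varphi|T_p=a_p\varphi$. So each divisor $D$ defines a continuous functional on $\Pi$ by
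$$
\ell_D([\sigma h,\xi])=\xi\bigl(\varphi(\sigma^{-1}D)|h\bigr)\qquad(\sigma\in\Sigma,\ h\in K).
$$
If the matrices $\beta_i$ represent the Hecke operator at a prime $l\ne p$, then
\begin{equation}\label{eq:equiv}
\ell_{\sigma D}(\sigma x)=\ell_D(x),\qquad\sum_i\ell_{\beta_iD}(\beta_ix)=a_l(f)\,\ell_D(x).
\end{equation}
The second formula holds because $\beta_i\in K$ and $\Sigma$ permutes the cosets $\Sigma\beta_i$. It also holds for the single matrix $\mat{-1}001$, with eigenvalue $\pm1$. Define
$$
\Pi^0=\{x\in\Pi:\ell_D(hx)\in\O\text{ for all $D$ and all $h\in G$}\},\qquad\Pb=\Pi^0/\varpi\Pi^0 .
$$
The module $\Pi^0$ is open and $G$-stable, so $\Pb$ is smooth. By irreducibility, $\Pi^0$ contains no line.

For $x\in\Pb$, let $\psi_x(D)\in\F$ be the reduction of $\ell_D(x)$. Then $\psi_x|\sigma=\psi_{\sigma^{-1}x}$ for $\sigma\in\Sigma$. The set $\Sigma\mat100{\Zp^\times}$ is dense in $G$. It follows that $\psi_x\ne0$ for every eigenvector $x$ of $\mat100{\Zp^\times}$. It also follows that $v\in\Pi^0$, and we have
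$$
\psi_{\ov v}=\Phi_f^\pm .
$$

\subsection{Some lemmas}

\begin{lemma}\label{lem:lattice}
There is a stable lattice $T\subset V$ such that, for $w\in\D(V)$:
\begin{enumerate}
\item if $w\in T\otimes A+V\otimes A^{++}$, then $j(w)\in\Pi^0$;
\item if $j(w)\in\Pi^0$, then $w\in T\otimes A+V\otimes A^+$.
\end{enumerate}
Moreover, the kernel of $j:\D(T)/\varpi^i\to\Pi^0/\varpi^i$ is finitely generated over $\O[[X]]$ for each $i$.
\end{lemma}

\begin{proof}
Let $M=\{w\in\D(V):j(\OE w)\subset\Pi^0\}$. This $\OE$-module contains a lattice, because $j$ is bounded on lattices. It contains no line, because $\Pi^0$ contains none and $j$ kills no $\OE[1/p]$-line. So $M$ is a lattice. It is stable under $\Gamma$, and under $\phi$ because $\OE\phi(w)=\sum_{i<p}(1+X)^i\phi(\OE w)$. The determinant of $\phi$ is a unit in every basis of $\D(V)$. Hence $M$ is \'etale, and $M=\D(T)$ for some $T$.

For $w$ as in (1), the iterates $\phi^n(w)$ tend to $0$ $X$-adically in some $\varpi^{-i}\D(T)/\D(T)$. Thus $\phi^n(w)\in\D(T)+X\N[1/p]$ for large $n$. Then $t^nj(w)\in\Pi^0$, which proves (1).

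By the definition of $M$, the kernel of $j$ on $\Db$ contains no $\F((X))$-line, so it is finitely generated. The same follows for all $i$ by d\'evissage. These kernels are $\phi$-stable. An element of $(T/\varpi^i)\otimes A$ with bounded $\phi$-orbit lies in $(T/\varpi^i)\otimes A^+$, and this gives (2).
\end{proof}

From now on $T$ is this lattice. The kernel of $j:\Db\to\Pb$ lies in $\Db^+$ and contains all elements of positive valuation.

\begin{lemma}\label{lem:ihara}
If $\rb_f$ is irreducible, then $\Pb$ has no non-zero $\SL_2(\Qp)$-invariants, and the kernel of $j:\Db\to\Pb$ is $\Db^+$.
\end{lemma}

\begin{proof}
If there were invariants, one of them, say $x$, would be an eigenvector for $K$. Then $\psi_x\ne0$, and both $\psi_x$ and $\psi_x|t$ have level $N$. By \eqref{eq:equiv}, their eigenvalues are those of a twist of $\rb_f$. This contradicts Ihara's lemma \cite[Theorem 3.5]{PW}.

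For $w\in\Db^+$ we have $t^m(n(p^{-m})-1)j(w)=j(X\phi^m(w))=0$ for all $m\ge0$. A smooth vector fixed by $n(\Qp)$ is fixed by $\SL_2(\Qp)$, so $j(w)=0$.
\end{proof}

Say that $x\in\Pb$ has \emph{level at most $m$} if it is fixed by $n^-(p^m\Zp)$. This holds if and only if $tx$ has level at most $m-1$. The next lemma is a form of the familiar fact that $U_p$ lowers the level; compare \cite{Pa1}.

\begin{lemma}\label{lem:level}
\leavevmode
\begin{enumerate}
\item Let $P\in\F[t]$ have lowest term of degree $i$. If $Px$ has level at most $m$, then $x$ has level at most $m+i$.
\item Let $b\ge0$, and let $Q\subset\Pb$ be a finite-dimensional space fixed by $n(p^b)$ and by the diagonal matrices congruent to $1$ modulo $p^{b+1}$. Put $Q_i=\sum_{x\in\Zp}n(x)t^iQ$. If $Q\subset Q_1$, then $Q_i$ has level at most $b+i$ for all $i\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), if $t^ix$ has level at most $m'>m$, then the expression for $Px$ shows that it has level at most $m'-1$.

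For (2), use the identity
$$
n^-(c)n(x)=n(x/d)\mat{1/d}00d n^-(c/d),\qquad d=1+cx .
$$
It shows that if $Q$ has level at most $m$, then $Q_i$ has level at most $\max(m-i,b+i)$. Descending induction with $i=1$ allows us to take $m=b+1$.
\end{proof}

\subsection{Polar parts}
Every $y\in\N_0[1/p]$ is congruent modulo $q$ to some $y'\in X^2\N[1/p]\subset V\otimes A^{++}$. Put $\pol y=j(y'/q)$. The rule $y/q\mapsto\pol y$ defines a $\Gamma$-equivariant map $q^{-1}\N_0[1/p]/\N_0[1/p]\to\Pi$. It is injective, since $\iota(\N)$ spans $V\otimes C$ by (W2).

Let $Y$ be the space of all $\pol y$ with $y$ fixed by $\Delta$. The module $\N_0[1/p]/q$ is free of rank two over $E\otimes\Qp(\zeta_p)$, so $\dim_EY=2$.

Let $(c_0,c_1)\in\O^2$ be a primitive vector proportional to $(p,-a_p)$, and put $v'=(c_0/p)(pt-U)v$. By \eqref{eq:hecke},
\begin{equation}\label{eq:vprime}
v'=c_0tv+c_1v+c_0p^{k-3}t^{-1}v\in\Pi^0,\qquad\ov{v'}=(\ov c_0t+\ov c_1)\ov v .
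\end{equation}

\begin{lemma}\label{lem:inY}
The vector $v'$ lies in $Y$.
\end{lemma}

\begin{proof}
The vector $v'$ is fixed by $\Gamma$. As $Uv$ is fixed by $n(\Zp)$, it is also killed by $\sum_{i<p}n(i)$, hence by $q$. By Theorem \ref{thm:LL}, the vectors with these two properties embed in $(V\otimes C(-1))^{G_{\Qp}}$, which is a line. By (W1) and (W3), there is $x\in\N^\Delta$ with $\phi(x)\notin\N$. The class of $\phi(x)$ in $q^{-1}\N/\N$ is fixed by $\Gamma$. So $\pol{q\phi(x)}\in Y$ spans that line.
\end{proof}

\begin{lemma}\label{lem:polar}
Let $m\ge0$ be an integer. If $y\in\N_0$ and $\nu(y)>m+1$, then $\pol y\equiv j(y/q)\pmod{p^m\varpi\Pi^0}$.
\end{lemma}

\begin{proof}
Write $y=y^-+y^+$, where $y^-$ is the sum of the terms of order at most $m+1$. Then $y^-\in T\otimes A^{++}$ and $y^+\in p^{m+1}\varpi T\otimes A$.

In a term of order $l>m+1$, the scalar is divisible by $p^{\lceil l\rceil-1}\varpi$. The image under $\iota$ of its Teichm\"uller factor has $\ord_p$ greater than $(m+1-l)/(s(p-1))$, hence greater than $m+1-l$. Therefore $\iota(y^+)=p^m\varpi\,\iota(z)$ for some $z\in T\otimes A^{++}$.

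The element $y'-y^--p^m\varpi z$ of $V\otimes A^{++}$ is killed by $\iota$, so it lies in $qV\otimes A^{++}$. Since $q$ is a unit in $A$, we obtain
$$
(y'-y)/q\in p^m\varpi T\otimes A+V\otimes A^{++}.
$$
Now apply Lemma \ref{lem:lattice}(1).
\end{proof}

\begin{prop}\label{prop:main}
Assume that $p\ge5$ and that $\rb_f$ is irreducible. Let $w\in\Db^\Delta$ satisfy $4-p\le\val(\phi(w))<0$, and suppose that $u=j(w)$ has level at most $1$. Then $\ov v\in\F u+\F t^{-1}u$.
\end{prop}

\begin{proof}
Let $y_1$ and $y_2$ be the $\Delta$-invariant lifts of $w$ and $\phi(w)$ given by Corollary \ref{cor:lift}(1). Then $\nu((q-p)y_i)\ge s(1+\frac1{2p})>1$. By Lemma \ref{lem:polar}, the vectors $\pol{(q-p)y_i}$ lie in $Y\cap\Pi^0$ and reduce to $u$ and $tu$. These reductions are independent, because $w$ and $\phi(w)$ have distinct negative valuations. The two vectors are therefore a basis of $Y\cap\Pi^0$. Lemma \ref{lem:inY} and \eqref{eq:vprime} give
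$$
(\ov c_0t+\ov c_1)\ov v\in\F u+\F tu .
$$
If $\ov c_1=0$, this is the claim.

If $\ov c_1\ne0$, choose $c\in\F$ such that $z=\ov v-cu$ satisfies $(\ov c_0t+\ov c_1)z\in\F tu$. By Lemma \ref{lem:level}(1), $z$ has level at most $0$. Both $Xw$ and $X^{p-1}\phi(w)$ have positive valuation, so $u$ is fixed by $n(\Zp)$ and killed by $U$. The same is true of $\ov v$ by \eqref{eq:hecke}. Thus $z$ is fixed by $\SL_2(\Zp)$, and so is its Hecke transform $(U+t^{-1})z=t^{-1}z$. It follows that $z$ is fixed by $\SL_2(\Qp)$, and $z=0$ by Lemma \ref{lem:ihara}.
\end{proof}

\section{The case of Serre weight 2}

\subsection{Statement of theorem}

\begin{thm}\label{thm:two}
Assume that $p\ge5$, that $\rb_f$ is irreducible of Serre weight 2, and that $\rloc$ is not decomposable. Then there is an eigenform $g\in S_2(\Gamma_0(N))$ with $\ov{a_l(g)}=\ov{a_l(f)}$ for all primes $l\ne p$, such that
$$
\Phi_f^\pm=\alpha_1^\pm\cdot\ov\varphi_g^\pm\big|\mat p001+\alpha_2^\pm\cdot\ov\varphi_g^\pm\big|\mat{p^2}001
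$$
for some $\alpha_1^\pm,\alpha_2^\pm\in\ov\F_p$. The point $(\alpha_1^\pm:\alpha_2^\pm)\in\mathbb P^1(\ov\F_p)$ depends only on $(k,a_p)$.
\end{thm}

Put $r=1$ if $\alpha_1^\pm\ne0$, and $r=2$ otherwise. Recall that $g$ is ordinary exactly when $\rloc$ is reducible.

\begin{cor}\label{cor:two}
If $\mu(g,\omega^i)=0$ (resp.\ $\mu^\pm(g,\omega^i)=0$), then for $n\gg0$ we have $\mu(\theta_{n,i}(f))=\mum^{\ve_i}(f)$ and
$$
\lambda(\theta_{n,i}(f))=p^n-p^{n-r}+\lambda(\theta_{n-r,i}(g)).
$$
\end{cor}

\begin{proof}
Take the sign $\ve_i$. By \cite[Lemma 2.6]{PW}, the theorem gives
$$
\theta_{n,i}(\Phi_f)=\alpha_1\cores^n_{n-1}\ov{\theta_{n-1,i}(g)}+\alpha_2\cores^n_{n-2}\ov{\theta_{n-2,i}(g)} .
$$
For $n\gg0$ we have $\mu(\theta_{n,i}(g))=0$, and $\lambda(\theta_{n,i}(g))$ equals $\lambda(g,\omega^i)$ or $q_n+\lambda^{\ve_n}(g,\omega^i)$ \cite[Proposition 3.7 and Theorem 4.1]{PW}. The corestriction $\cores^n_m$ preserves $\mu$ and adds $p^n-p^m$ to $\lambda$ \cite[Lemma 3.2]{PW}. Since $q_{n-1}<p^{n-2}$, the first corestriction has strictly smaller $\lambda$-invariant than the second for $n\gg0$.
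\end{proof}

Theorem \ref{thm:A} follows by taking $i=0$.

\subsection{The residual lattice}
We keep the hypotheses of Theorem \ref{thm:two}. They imply that $k\equiv2\pmod{p-1}$, so the center of $G$ acts trivially on $\Pb$.

\begin{lemma}\label{lem:T}
We have $\ov T\cong\rloc$, and this determines $T$ up to scaling.
\end{lemma}

\begin{proof}
This is clear if $\rloc$ is irreducible. Otherwise $\rloc$ is a non-split extension of an unramified character by an unramified twist of $\omega$. The homothety classes of stable lattices in $V$ form a segment. One end reduces to $\rloc$, and all other reductions contain an unramified character.

Suppose that $\ov T$ contains an unramified character. Then there is $x\in\Db^\Gamma$ with $\val(x)=0$ and $\phi(x)=cx$, where $c\in\F^\times$. Put $z=j(x/X)$. By Lemma \ref{lem:ihara}, $z$ is non-zero, and $\mat ab0d\in K$ multiplies it by $d/a$. Also $Uz=j(X^{p-1}\phi(x/X))=cz$. So $z$ has level at most $1$ by Lemma \ref{lem:level}(2).

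Thus $\psi_z$ is a non-zero weight 2 symbol on $\Gamma_0(N)\cap\Gamma_1(p)$ with $U_p$-eigenvalue $c$. Choosing $\beta_i\equiv\mat1*0l\pmod p$ in \eqref{eq:equiv}, we see that its eigenvalue at $l\neq p$ is $l^{-1}\ov{a_l(f)}$. By \cite[Proposition 2.5]{AS}, the representation $\rb_f\otimes\omega^{-1}$ comes from an ordinary eigenform of weight 2. It therefore has an unramified quotient at $p$ \cite{Wi}. This forces $\rloc$ to split, a contradiction.
\end{proof}

\begin{lemma}\label{lem:L}
There is a $\Gamma$-stable $\F[[X]]$-lattice $L\subset\Db$ such that:
\begin{enumerate}
\item $\Gamma$ acts trivially on $L/XL$, $XL\subset\Db^+$, and $L\subset\phi^*L\subset X^{1-p}L$;
\item $L$ has a basis $w,\phi(w)$ with $w\in L^\Delta$ and $\val(w)<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:T}, $\ov T$ is finite flat with determinant $\omega$. By Fontaine--Laffaille theory, it lifts to a crystalline lattice over $W(\F)$ with weights $0$ and $1$. Let $L$ be the reduction of the Wach module of this lift. Then (1) is (W1)--(W3) with $k=2$. Since $W(\F)[[X]]/q$ is a discrete valuation ring, (W3) also shows that $\phi^*L/L\cong\F[[X]]/X^{p-1}$.

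Frobenius induces a linear map from the plane $L/XL$ to the line $(\phi^*L/L)^\Delta$. So there is $w\in L^\Delta$ with $w\notin XL$ and $\phi(w)\in L$.

Because $L\subset\phi^*L$, the condition $\phi(x)\in XL$ implies $x\in XL$. Hence $\phi^n(w)$ does not tend to $0$, and $\val(w)\le0$. Suppose that $\val(w)=0$. Then the image of $w$ in $\ov T\otimes\ov\F_p$ is non-zero and is fixed by the preimage of $\Delta$ in the inertia group. The quotient of inertia by this preimage is pro-$p$, so $\ov T$ would have non-zero inertia invariants. This contradicts Lemma \ref{lem:T}.

Thus $w$ and $\phi(w)$ have distinct negative valuations, and they are independent modulo $XL$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:two}}
Put $u=j(w)$. By Lemmas \ref{lem:ihara} and \ref{lem:L}, the space $Q=j(L)$ has basis $u,tu$ and is fixed by the upper triangular matrices in $K$. The inclusion $L\subset\phi^*L$ gives $Q\subset Q_1$. So $Q$ has level at most $1$ by Lemma \ref{lem:level}(2). Since $\val(\phi(w))\ge-1\ge4-p$, Proposition \ref{prop:main} shows that
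\begin{equation}\label{eq:final}
\ov v=\alpha_1u+\alpha_2t^{-1}u .
\end{equation}

The vector $tu\in Q$ has level at most $0$, so it is fixed by $K$. The vector $u$ is not, since otherwise it would be fixed by $\SL_2(\Qp)$. Hence $Q^K=\F tu$. The inclusion $X^{p-1}\phi(L)\subset L$ gives $UQ\subset Q$. Therefore $(U+t^{-1})tu$ lies in $Q^K$.

It follows that $\psi=\psi_{tu}$ is a non-zero weight 2 symbol of level $N$ and sign $\pm$, and that it is an eigenvector for $T_p$. By \eqref{eq:equiv}, it has eigenvalue $\ov{a_l(f)}$ at each $l\ne p$. These eigenvalues lift to an eigenform $g\in S_2(\Gamma_0(N))$ \cite[Proposition 2.5]{AS}. The same $g$ serves for both signs, because $\ov{a_p(g)}$ is determined by $\rloc$. By mod $p$ multiplicity one in level $N$ \cite[Theorem 5.2]{Ri}, $\psi$ is a multiple of $\ov\varphi_g^\pm$. Equation \eqref{eq:final} now says that $\Phi_f^\pm=\alpha_1\psi|t+\alpha_2\psi|t^2$.

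It remains to see that $(\alpha_1:\alpha_2)$ is local. If $\ord_p(a_p)\le1$, the proof of Proposition \ref{prop:main} gives $\alpha_2=0$. Otherwise $(\alpha_1:\alpha_2)$ is the reduction of the unique point $(b_1:b_2)$ for which $(q-p)(b_1y_2+b_2y_1)/q$ is $\Gamma$-invariant modulo $\N_0[1/p]$. This description involves only $T$. By Lemma \ref{lem:T}, $T$ is determined by $V$, hence by $(k,a_p)$. \qed

\section{Results in higher Serre weight}

\begin{thm}\label{thm:higher}
Let $g\in S_{k_0}(\Gamma_0(N))$ be a non-ordinary eigenform with $6\le k_0\le p-1$, and assume that $\ov{a_l(g)}=\ov{a_l(f)}$ for all primes $l$. Then $\Phi_f^\pm$ is a linear combination of $\Phi_g^\pm$ and $\Phi_g^\pm\big|\mat p001$.
\end{thm}

\begin{proof}
The representation $\ov T$ is irreducible. Its restriction to inertia is $\omega_2^m\oplus\omega_2^{pm}$, where $\omega_2$ is a fundamental character of level 2 and $m=p+2-k_0$. Note that $3\le m\le p-4$. By \cite[section 2.1]{Be3}, $\Db$ has a basis $w,\phi(w)$ such that $\phi^2(w)$ is a unit multiple of $X^{-m(p-1)}w$, and $\Gamma$ multiplies $w$ by elements of $1+X\F[[X]]$. After averaging, $w$ is $\Delta$-invariant. We have $\val(w)=-m/(p+1)$, so $\val(\phi(w))\ge4-p$.

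The lattice $L$ spanned by $w$ and $X^{m-1}\phi(w)$ satisfies $XL\subset\Db^+$ and $L\subset\phi^*L$. By Lemma \ref{lem:level}(2), $u=j(w)$ is fixed by the pro-$p$ Iwahori subgroup. Proposition \ref{prop:main} then shows that $\Phi_f^\pm$ is a combination of $\psi_u$ and $\psi_u|t$.

We now identify $\psi_u$. The lattice $\Pi^0$ is bounded, as $\Pi$ is admissible and irreducible (see \cite[section 5.3]{BB}). Compatibility of the correspondence with reduction \cite{Be2} gives $\Pb\cong\ind_{Kp^\Z}^G(\Sym^{k_0-2}\F^2)/T_p$. By \cite{Br}, its pro-$p$ Iwahori invariants form a plane, on which $\mat100d$ has eigenvalues $1$ and $d^{k_0-2}$. So $u$ is a highest weight vector of $\Sym^{k_0-2}\F^2$.

Restricting the functionals $\ell_D$ to this $K$-module gives a non-zero mod $p$ symbol of weight $k_0$, level $N$ and sign $\pm$. It has the eigenvalues of $g$. By multiplicity one in weights less than $p$ \cite[Theorem 2.1]{FJ}, it is a multiple of $\ov\varphi_g^\pm$. Evaluation at $(0,1)$ shows that $\mum^\pm(g)=0$ and that $\psi_u$ is a multiple of $\Phi_g^\pm$.
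\end{proof}

Under the hypotheses of Theorem \ref{thm:B}, we have $\mu(\theta_n(g))=0$ and $\lambda(\theta_n(g))=(k_0-1)q_n+O(1)$ for $n\gg0$ \cite[Theorem A]{GLL1}. This is eventually less than $p^n-p^{n-1}$. So Theorem \ref{thm:B} follows by the argument of Corollary \ref{cor:two}.

\section{A uniform bound on the level}

Now $p$ is any odd prime and $\rb_f$ is arbitrary. Let $S$ be the image in $\Pb$ of $j(p^{-4}\D(T)^\Delta)\cap\Pi^0$, and put $S_0=j(\Db^\Delta)\subset S$. Both spaces are stable under $t$.

\subsection{Two lemmas}

\begin{lemma}\label{lem:inS}
We have $\ov{v'}\in S$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:inY}, $v'=j(y'/q)$ with $y'\in X^2\N[1/p]$. Lemma \ref{lem:lattice}(2) shows that $\iota(y')\in T\otimes\O_C$.

Consider the coordinates of $\iota(y')$ in the image of a basis of $X_n^{2-k}\phi^{-n}(\N)$. They lie in $\O\otimes\O_C$, by applying $\phi^{-n}$ to (W2). They also lie in $E\otimes\Qp(\zeta_{p^{n+1}})$, because $y'\in\N_n[1/p]$. Hence they lie in $\iota(\O[[X_n]])$. So $y'$ is congruent modulo $q\N_n[1/p]$ to some $y''\in X_n^{2-k}\phi^{-n}(\N)$, and $\nu(y'')\ge-s(k-1)/p^n$.

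Take $n$ large, and let $y$ be the average over $\Delta$ of the component $y''_0$ from Proposition \ref{prop:key}. Then $v'=\pol y$ and $\nu(y)\ge-2s$. The element $z=(p-q)^4y$ satisfies $\pol z=p^4v'$ and $\nu(z)\ge6s>5$. Lemma \ref{lem:polar} gives $v'\equiv j(p^{-4}z/q)\pmod{\varpi\Pi^0}$.
\end{proof}

\begin{lemma}\label{lem:six}
We have $\dim_\F S/S_0\le6$.
\end{lemma}

\begin{proof}
Let $Z_i$ be the kernel of $j:(\D(T)/\varpi^i)^\Delta\to\Pi^0/\varpi^i$. By Lemma \ref{lem:lattice}, it contains $(X\N/\varpi^i)^\Delta$ with finite colength $h_i$. Put $n=4e$. The reduction maps $Z_{n+1}\to Z_n$ and $Z_{n+1}\to Z_1$ have kernels isomorphic to $Z_1$ and $Z_n$. The corresponding sequences for $X\N$ are short exact. So both cokernels have length $h_1+h_n-h_{n+1}$.

The first cokernel surjects onto $S/S_0$ by $x\mapsto j(\varpi^{-n}x)$. To bound the second, let $w\in(X^6\Db^+)^\Delta$. By Corollary \ref{cor:lift}(1), it has a $\Delta$-invariant lift $y$ with $\nu(y)\ge s(4+\frac1{2p})>4$. Then $y\in T\otimes A^{++}+\varpi^{n+1}T\otimes A$, so $y$ gives an element of $Z_{n+1}$. As $Z_1\subset\Db^+$, the second cokernel has length at most $\dim(\Db^+/X^6\Db^+)^\Delta\le6$.
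\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}
By Lemmas \ref{lem:inS} and \ref{lem:six}, there are a non-zero $P\in\F[t]$ of degree at most 6 and $w\in\Db$ with $P\ov{v'}=j(w)$. The vector $\ov{v'}$ is fixed by $n(p)$, so $j(w)$ is fixed by $n(p^7)$. Hence $\val(w)\ge-p^7$.

The space $Q=j(X^{-4}\Db^+)$ is stable under the upper triangular matrices in $K$, and it has dimension at most $10<p^3$. So every unipotent automorphism of $Q$ has order dividing $p^3$. Corollary \ref{cor:lift}(2) shows that $Q\subset Q_1$ and $j(w)\in Q_7$. By Lemma \ref{lem:level}(2) with $b=3$, the vector $j(w)$ has level at most 10.

Since $j(w)=P\cdot(\ov c_0t+\ov c_1)\ov v$, Lemma \ref{lem:level}(1) shows that $\ov v$ has level at most 17. The vector $\ov v$ is also fixed by the matrices $\mat ab0d\in K$ with $a\equiv1\pmod p$. The theorem follows, as $\Phi_f^\pm=\psi_{\ov v}$. \qed

\section{An example}\label{sec:example}

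Let $p\ge5$ and $a_p=0$. Up to an unramified twist, $\rho_f|_{G_{\Qp}}$ is induced from the $(k-1)$st power of a Lubin--Tate character of $\Q_{p^2}$. The hypotheses of Theorem \ref{thm:two} hold when $k\equiv2$ or $k\equiv p+1\pmod{p^2-1}$.

\begin{prop}
In this situation, $r=1$ if $k\equiv p+1\pmod{p^2-1}$, and $r=2$ if $k\equiv2\pmod{p^2-1}$.
\end{prop}

\begin{proof}
Use the local description at the end of section 4, in which we may take $\O=\Zp$. Put $y=(q-p)(b_1y_2+b_2y_1)$ with $(b_1,b_2)$ primitive. Here $\val(w)=-1/(p+1)$. Since $\nu(y)>1$, only the terms of order zero contribute to $\iota(y)$ modulo $p$. So $\iota(y)$ has valuation $1-p/(p^2-1)$ if $r=1$, and $1-1/(p^2-1)$ if $r=2$.

The invariance of $y/q$ says that a unit multiple of $\iota(Xy)$ lies in $(V(-1)\otimes C)^{G_{\Qp}}$. Modulo $\Z$, its valuation is $1/(p^2-1)$ if $r=1$, and $p/(p^2-1)$ if $r=2$. On the other hand, this invariant line is given by the $(k-1)$st power of the period of the conjugate Lubin--Tate character. That period has valuation $p/(p^2-1)$. Comparing valuations gives the result.
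\end{proof}

Both cases occur for every $p\ge5$. Take a CM newform of weight 2, trivial character and level prime to $p$, whose CM field has $p$ inert. The $(k-1)$st power of its Hecke character gives a form $f$ with $a_p=0$ in each even weight $k$. So neither pattern can be dropped from Theorem \ref{thm:A}.

\end{document}
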